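\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\gb}{\overline{g}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{d\text{\rm vol}}

\begin{document}

\title{A short proof of the scalar curvature rigidity of spherical caps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the rigidity theorem of Brendle and Marques for geodesic balls in $S^n$. Scalar linear Dirichlet problems take the place of the slice theorem, and one differentiation of Green's formula takes the place of the second order expansions of the curvature. The metric need only be $C^{1,\alpha}$-close to the round one.
\end{abstract}
\maketitle

\section{Introduction}

By the positive mass theorem \cite{Schoen-Yau}, \cite{Witten}, one cannot raise the scalar curvature of a Euclidean ball without changing the boundary metric or lowering the boundary mean curvature somewhere (see \cite{Miao}, \cite{Shi-Tam}). Min-Oo \cite{Min-Oo} conjectured a similar statement for the hemisphere. Brendle, Marques, and Neves \cite{BMN} disproved the conjecture for $n \geq 3$, and showed that the hemisphere is not even rigid under small deformations.

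Smaller balls behave differently. Let $\gb$ be the round metric on the unit sphere $S^n \subset \mathbb{R}^{n+1}$, where $n \geq 2$. We write $x_1,\dots,x_{n+1}$ for the coordinate functions on $S^n$, and put $f = x_{n+1}$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[cf. S.~Brendle, F.C.~Marques \cite{BM}]
\label{main}
Let $\Omega = \{f \geq c\}$ with $\frac{2}{\sqrt{n+3}} \leq c < 1$, and let $0<\alpha<1$. Suppose that a smooth metric $g$ on $\Omega$ satisfies the following conditions:
\begin{itemize}
\item $R_g \geq n(n-1)$ in $\Omega$.
\item $H_g \geq H_{\gb}$ on $\partial\Omega$.
\item $g = \gb$ on vectors tangent to $\partial\Omega$.
\end{itemize}
If $\|g-\gb\|_{C^{1,\alpha}}$ is small enough, depending only on $n$, $c$, and $\alpha$, then there is a diffeomorphism $\varphi$ of $\Omega$ which fixes $\partial\Omega$ pointwise and satisfies $\varphi^*(g) = \gb$.
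\end{theorem}

In \cite{BM}, the difference $g - \gb$ is assumed to be small in $C^2$, or in $W^{2,p}$ with $p>n$. Either assumption implies ours for a suitable $\alpha$.

Cox, Miao, and Tam \cite{CMT} enlarged the range of $c$. Recently, Gong and Wei \cite{Gong-Wei} reached the optimal range $c>0$ for $n \geq 3$ and $C^{2,\alpha}$-small perturbations. Both papers take the slice theorem and the main integral estimate of \cite{BM} as their starting point; we do not recover their larger ranges. Qing and Yuan \cite{Qing-Yuan} extended the method of \cite{BM} to static spaces, and Mondal \cite{Mondal} has proposed an approach using spinors. For very small caps, Zhang and Zhao \cite{Zhang-Zhao} removed the closeness assumption by means of the positive mass theorem and its stability theory.

Like \cite{BM}, we integrate the scalar curvature against $f$, add a boundary term, and show that the result has a strict local maximum at $\gb$ once a gauge is fixed. This scheme goes back to Fischer and Marsden \cite{Fischer-Marsden}, and our functional agrees to second order with the one in \cite{BM}. The proof becomes simpler in two ways.

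First, the gauge is linear. In \cite{BM}, the perturbation is made divergence-free by a version of Ebin's slice theorem, which involves an elliptic system and the implicit function theorem on a group of diffeomorphisms. We solve $\Delta_g u_i + n u_i = 0$ with boundary values $x_i$, and use $u_1,\dots,u_n$ as coordinates. This is a spherical counterpart of Bartnik's use of harmonic coordinates (\cite{Bartnik}, Section 5). The second variation is then estimated by a single divergence identity, of a kind used in \cite{CMT}, and the inequality $2ab \leq a^2+b^2$.

Second, we never expand $R_g$ or $H_g$ to second order, which is the bulk of the work in \cite{BM}. Green's formula gives the first variation at every metric, so differentiating it at $\gb$ requires only linearizations. This device is familiar from the study of static metrics (see e.g. \cite{An-Huang}, Section 3). With our choice of weight, the derivatives of the perturbation cancel pointwise in the boundary integrand.

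We use no result of \cite{BM}. The only outside ingredients are the textbook linearizations of the connection and the curvature, Schauder theory for one scalar equation, and the trace inequality.

\section{Variations which fix the boundary metric}

Let $(\Omega,g)$ be any compact Riemannian manifold with boundary, with connection $D$ and outward unit normal $\nu$. Let $h$ be a symmetric two-tensor which vanishes on pairs of vectors tangent to $\partial\Omega$. We use the metric to identify vectors with one-forms and $h$ with an endomorphism, and we put
\[t = \tr h, \qquad \xi = \dv h.\]
Along $\partial\Omega$ we have $h\nu = t\,\nu + X$, where $X$ is tangent to $\partial\Omega$. Repeated indices are summed in an orthonormal frame, and the indices $a,b$ refer to a frame $e_1,\dots,e_{n-1}$ of $\partial\Omega$.

A prime denotes the derivative along $g+\tau h$. The Christoffel symbols and the curvature vary as follows (\cite{Besse}, Theorem 1.174):
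\begin{align}
(\Gamma_{ij}^k)' &= \tfrac{1}{2} (D_i h_{jk} + D_j h_{ik} - D_k h_{ij}), \label{Gamma} \\
\Ric_{ij}' &= -\tfrac{1}{2} (\Delta_L h)_{ij} + \tfrac{1}{2} (D_i \xi_j + D_j \xi_i) - \tfrac{1}{2} D^2_{ij} t, \label{Ric} \\
R' &= \dv \xi - \Delta t - \langle \Ric,h \rangle. \label{R}
\end{align}
Here $\Delta = \tr D^2$, and $\Delta_L$ is the Lichnerowicz Laplacian. On the unit sphere, $\Delta_L h = \Delta h - 2n\,h + 2t\,\gb$. The next proposition is also known (cf. \cite{Miao-Tam}, \cite{Gong-Wei}).

\begin{proposition}
\label{green}
The mean curvature of $\partial\Omega$ satisfies
\begin{equation}
\label{H}
2H' = \partial_\nu t - \xi_\nu - \dv_{\partial\Omega} X.
\end{equation}
Moreover, for every function $V$,
\[\int_\Omega R' \, V \, \vol_g + 2\int_{\partial\Omega} H' \, V \, d\sigma = \int_\Omega \langle D^2 V - (\Delta V) \, g - V \Ric, h \rangle \, \vol_g.\]
\end{proposition}

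\textbf{Proof.}
We differentiate $H = -\langle D_{e_a} e_a,\nu \rangle$. The frame $e_a$ stays orthonormal, and the one-form $\langle \cdot,\nu \rangle$ changes by a scalar factor whose derivative is $\frac{t}{2}$. Hence, (\ref{Gamma}) gives
\[2H' = tH - 2 D_a h_{a\nu} + D_\nu h_{aa} = tH - D_a h_{a\nu} + \partial_\nu t - \xi_\nu.\]
Differentiating $h(e_a,\nu) = X_a$ along $\partial\Omega$, we find
\begin{equation}
\label{tangential}
D_a h_{a\nu} = \dv_{\partial\Omega} X + tH,
\end{equation}
and (\ref{H}) follows. Next, we multiply (\ref{R}) by $V$ and integrate by parts twice. This produces the asserted interior integral, together with the boundary integrand
\[V (\xi_\nu - \partial_\nu t) - h(\nabla V,\nu) + t \, \partial_\nu V = -2H' \, V - \dv_{\partial\Omega}(VX).\]
The last term integrates to zero. \qed

\section{The second variation at the round metric}

From now on, $\Omega = \{f \geq c\} \subset S^n$ with $0<c<1$. Derivatives, norms, and integrals refer to $\gb$ unless another metric is indicated, and $C$ denotes constants depending only on $n$ and $c$. We put
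\[s = \sqrt{1-c^2}, \qquad W = -\frac{\nabla f}{f}.\]
Recall that $D^2 x_i = -x_i \, \gb$ for all $i$, and in particular $D^2 f = -f \, \gb$. Along $\partial\Omega$, we have $\nabla f = -s \, \nu$ and $D_{e_a} \nu = \frac{c}{s} \, e_a$.

Let $h$ be as in the previous section, with $|h| + |Dh| \leq \frac{1}{2}$. For $0 \leq \tau \leq 1$, let $g_\tau = \gb + \tau h$, and define a positive function $V_\tau$ by
\[V_\tau \, \vol_{g_\tau} = f \, \vol_{\gb}.\]
Thus $V_0 = f$ and $V_0' = -\frac{1}{2} \, tf$. We will study the function
\[F(\tau) = \int_\Omega (R_{g_\tau} - n(n-1)) \, f + 2 \int_{\partial\Omega} (H_{g_\tau} - H_{\gb}) \, V_\tau.\]

\begin{proposition}
\label{second}
We have $F(0) = F'(0) = 0$ and
\[-F''(0) = \int_\Omega f \, Q + \int_{\partial\Omega} q,\]
where
\begin{align*}
Q &= \tfrac{1}{2} |Dh|^2 + \tfrac{1}{2} |\nabla t|^2 + |h|^2 - \langle \xi, \xi - tW \rangle + h(2\xi - \nabla t, W), \\
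q &= \tfrac{c^2}{s} \big ( \tfrac{n-1}{2} \, t^2 + n \, |X|^2 \big ) - s \, (t^2 + |X|^2).
\end{align*}
\end{proposition}

\textbf{Proof.}
Proposition \ref{green}, applied to $g_\tau$ and $V_\tau$, gives
\[F'(\tau) = \int_\Omega \langle E_\tau,h \rangle_{g_\tau} \, \vol_{g_\tau} + 2 \int_{\partial\Omega} (H_{g_\tau} - H_{\gb}) \, V_\tau',\]
where
\begin{align*}
E_\tau &= S_\tau - (\tr_{g_\tau} S_\tau) \, g_\tau - V_\tau \, (\Ric_{g_\tau} - (n-1) \, g_\tau), \\
S_\tau &= D^2_{g_\tau} V_\tau + V_\tau \, g_\tau.
\end{align*}
Both $S_\tau$ and $\Ric_{g_\tau} - (n-1) \, g_\tau$ vanish at $\tau=0$. Therefore $F'(0) = 0$ and
\begin{equation}
\label{F2}
F''(0) = \int_\Omega \langle E',h \rangle - c \int_{\partial\Omega} t \, H',
\end{equation}
where $E' = S' - (\tr S') \, \gb - f \, (\Ric' - (n-1) \, h)$.

We first consider the interior term. Writing subscripts for derivatives of $t$ and $f$, we have
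\[S_{ij}' = -\tfrac{1}{2} f \, D^2_{ij} t - \tfrac{1}{2} (t_i f_j + t_j f_i) + f \, h_{ij} - (\Gamma_{ij}^k)' f_k.\]
By (\ref{Gamma}) and (\ref{Ric}), the three parts of $\langle E',h \rangle$ are
\begin{align*}
\langle S',h \rangle &= \tfrac{1}{4} \langle \nabla f,\nabla |h|^2 \rangle - h_{ij} \, D_i h_{jk} \, f_k - h(\nabla t,\nabla f) \\
&\quad + f \, |h|^2 - \tfrac{1}{2} f \, \langle D^2 t,h \rangle, \\
-t \tr S' &= \tfrac{1}{2} f \, t \, \Delta t + \tfrac{1}{2} t \, \langle \nabla t,\nabla f \rangle + t \, \langle \xi,\nabla f \rangle - f \, t^2, \\
-f \, \langle \Ric' - (n-1) h,h \rangle &= \tfrac{1}{2} f \, \langle \Delta h,h \rangle - f \, \langle D\xi,h \rangle \\
&\quad + f \, t^2 - f \, |h|^2 + \tfrac{1}{2} f \, \langle D^2 t,h \rangle.
\end{align*}
Their sum is
\begin{align*}
\langle E',h \rangle &= \tfrac{1}{4} \dv \big ( f \, \nabla (|h|^2+t^2) \big ) - \tfrac{1}{2} f \, (|Dh|^2 + |\nabla t|^2) \\
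&\quad - h_{ij} \, D_i h_{jk} \, f_k - f \, \langle D\xi,h \rangle + t \, \langle \xi,\nabla f \rangle - h(\nabla t,\nabla f).
\end{align*}
The product rule gives
\[\dv (h^2 \nabla f + f \, h\xi) = h_{ij} \, D_i h_{jk} \, f_k + f \, \langle D\xi,h \rangle + 2 \, h(\xi,\nabla f) + f \, |\xi|^2 - f \, |h|^2.\]
Hence $\langle E',h \rangle = \dv Y - f \, Q$, where
\[Y = \tfrac{1}{4} f \, \nabla (|h|^2+t^2) - h^2 \nabla f - f \, h\xi.\]

We now evaluate $\langle Y,\nu \rangle$. Differentiating $h(e_a,e_b) = 0$ along $\partial\Omega$ gives $D_a h_{ab} = n \, \frac{c}{s} \, X_b$. Together with (\ref{tangential}) and (\ref{H}), this yields
\begin{align*}
D_\nu h_{\nu b} &= \xi_b - n \, \tfrac{c}{s} \, X_b, \\
D_\nu h_{\nu\nu} &= \xi_\nu - \dv_{\partial\Omega} X - (n-1) \, \tfrac{c}{s} \, t, \\
\partial_\nu t &= \xi_\nu + \dv_{\partial\Omega} X + 2H'.
\end{align*}
Consequently,
\begin{align*}
\tfrac{1}{4} \partial_\nu (|h|^2+t^2) &= X_b \, D_\nu h_{\nu b} + \tfrac{1}{2} t \, (D_\nu h_{\nu\nu} + \partial_\nu t) \\
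&= h(\xi,\nu) + t \, H' - \tfrac{c}{s} \big ( \tfrac{n-1}{2} \, t^2 + n \, |X|^2 \big ).
\end{align*}
Since $-\langle h^2 \nabla f,\nu \rangle = s \, (t^2+|X|^2)$, we obtain $\langle Y,\nu \rangle = c \, t \, H' - q$. Inserting this in (\ref{F2}) completes the proof. \qed \\

The higher order terms can be bounded without being computed.

\begin{proposition}
\label{remainder}
We have $|F(1) - \frac{1}{2} F''(0)| \leq C \, \|h\|_{C^1} \, \|h\|_{W^{1,2}}^2$.
\end{proposition}

\textbf{Proof.}
We work in the global coordinates $x_1,\dots,x_n$ on $\Omega$. The scalar curvature of a metric is the sum of a term linear in its second derivatives and a term quadratic in its first derivatives. The mean curvature is affine in the first derivatives. In both cases, the coefficients are smooth functions of the point and the metric. After integrating the second derivatives by parts, we can therefore write
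\[F(\tau) = \int_\Omega P_2(x,\tau h,\tau Dh) + \int_{\partial\Omega} P_1(x,\tau h,\tau Dh),\]
where $P_k$ is a fixed smooth function which is a polynomial of degree at most $k$ in its last argument. Each term in the third $\tau$-derivative of $P_k(x,\tau h,\tau Dh)$ contains at least three factors $h$ or $Dh$, and at most $k$ of them are $Dh$. Thus
\[|F'''(\tau)| \leq C \int_\Omega |h| \, (|h|^2+|Dh|^2) + C \int_{\partial\Omega} |h|^2 \, (|h|+|Dh|).\]
Taylor's theorem and the trace inequality $\|h\|_{L^2(\partial\Omega)} \leq C \, \|h\|_{W^{1,2}}$ now give the claim. \qed

\section{The estimate in eigenfunction coordinates}

We keep the assumptions of the previous section, and impose the gauge condition that $x_1,\dots,x_n$ solve the same equation for $\gb+h$ as they do for $\gb$.

\begin{theorem}
\label{key}
Suppose that $c \geq \frac{2}{\sqrt{n+3}}$, and that $g = \gb+h$ satisfies $\Delta_g x_i = -n \, x_i$ for $1 \leq i \leq n$. Then
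\[F(1) \leq -\Big ( \frac{c}{8} - C \, \|h\|_{C^1} \Big ) \, \|h\|_{W^{1,2}}^2.\]
\end{theorem}

\textbf{Proof.}
Let $1 \leq i \leq n$. Since $\langle \nabla f,\nabla x_i \rangle = -f \, x_i$, we have $x_i = \langle W,\nabla x_i \rangle$. By (\ref{Gamma}),
\begin{align*}
0 = \Delta_g x_i - \Delta x_i &= -\langle h,D^2 x_i \rangle - \langle \xi - \tfrac{1}{2} \nabla t,\nabla x_i \rangle + O(|h|^2+|h| \, |Dh|) \\
&= \langle tW - \xi + \tfrac{1}{2} \nabla t,\nabla x_i \rangle + O(|h|^2+|h| \, |Dh|).
\end{align*}
The vectors $\nabla x_1,\dots,\nabla x_n$ form a basis at each point of $\Omega$, so
\[\xi = \tfrac{1}{2} \nabla t + tW + O(|h|^2+|h| \, |Dh|).\]
Substituting this into $Q$ gives
\begin{equation}
\label{Q}
\begin{aligned}
Q &= \tfrac{1}{2} |Dh|^2 + \tfrac{1}{4} |\nabla t|^2 + |h|^2 - \tfrac{1}{2} t \, \langle W,\nabla t \rangle + 2t \, h(W,W) \\
&\quad + O(|h|^3 + |h| \, |Dh|^2).
\end{aligned}
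\end{equation}

The assumption on $c$ is equivalent to $4s^2 \leq (n-1) \, c^2$. It has two consequences. In the interior, $|W|^2 = f^{-2} - 1 \leq \frac{s^2}{c^2} \leq \frac{n}{4}$. On the boundary, where $|h|^2 = t^2 + 2 \, |X|^2$, we have
\[q \geq s \, (t^2 + 3 \, |X|^2) \geq s \, \big ( \tfrac{1}{2} |h|^2 + \tfrac{1}{4} t^2 \big ).\]
We apply the divergence theorem to $(\frac{1}{2} |h|^2 + \frac{1}{4} t^2) \, fW$. As $\dv(fW) = nf$ and $\langle fW,\nu \rangle = s$, we obtain
\begin{equation}
\label{q}
\int_{\partial\Omega} q \geq \int_\Omega f \, \Big ( \tfrac{n}{2} |h|^2 + \tfrac{n}{4} t^2 + \langle D_W h,h \rangle + \tfrac{1}{2} t \, \langle W,\nabla t \rangle \Big ).
\end{equation}
When we combine (\ref{Q}) and (\ref{q}), the terms $t \, \langle W,\nabla t \rangle$ cancel. The two remaining cross terms satisfy
\[|\langle D_W h,h \rangle| \leq \tfrac{1}{4} |Dh|^2 + \tfrac{n}{4} |h|^2, \qquad |2t \, h(W,W)| \leq \tfrac{n}{4} t^2 + \tfrac{n}{4} |h|^2.\]
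Hence, Proposition \ref{second} gives
\[-F''(0) \geq \int_\Omega f \, \big ( \tfrac{1}{4} |Dh|^2 + |h|^2 \big ) - C \, \|h\|_{C^1} \, \|h\|_{W^{1,2}}^2.\]
Since $f \geq c$, the theorem follows from Proposition \ref{remainder}. \qed

\section{Proof of Theorem \ref{main}}

It remains to arrange the gauge condition.

\begin{proposition}
\label{gauge}
If $\delta = \|g-\gb\|_{C^{1,\alpha}}$ is small enough, then there is a diffeomorphism $\varphi$ of $\Omega$, equal to the identity on $\partial\Omega$, such that
\[\Delta_{\varphi^*(g)} x_i = -n \, x_i \quad (1 \leq i \leq n), \qquad \|\varphi^*(g) - \gb\|_{C^1} = O(\delta).\]
The implied constant depends only on $n$, $c$, and $\alpha$.
\end{proposition}

\textbf{Proof.}
If $\Delta v + nv = 0$ and $v|_{\partial\Omega} = 0$, then $\dv(f^2 \, \nabla (v/f)) = 0$, and so $v=0$. By the Fredholm alternative (\cite{GT}, Theorem 6.15), $\Delta+n$ is an isomorphism from $\{v \in C^{2,\alpha}(\Omega): v|_{\partial\Omega}=0\}$ onto $C^{0,\alpha}(\Omega)$. The operator $\Delta_g+n$ differs from it by $O(\delta)$ in norm, so it has a uniformly bounded inverse. Since $(\Delta_g+n) \, x_i = O(\delta)$ in $C^{0,\alpha}$, there are functions $u_1,\dots,u_n$ with
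\[\Delta_g u_i = -n \, u_i, \qquad u_i|_{\partial\Omega} = x_i, \qquad \|u_i - x_i\|_{C^{2,\alpha}} = O(\delta).\]
They are smooth by elliptic regularity.

The map $x = (x_1,\dots,x_n)$ is a diffeomorphism from $\Omega$ onto the closed ball $B \subset \mathbb{R}^n$ of radius $s$. Let $u = (u_1,\dots,u_n)$. Then $u \circ x^{-1}$ is $C^1$-close to the identity on the convex set $B$, so it is an embedding. It fixes $\partial B$ pointwise, so its image is $B$. We may therefore define $\varphi = u^{-1} \circ x$. This map is the identity on $\partial\Omega$, and is within $O(\delta)$ of the identity in $C^2$, which gives the estimate for $\varphi^*(g)$. The equation for $x_i$ holds because $u_i \circ \varphi = x_i$. \qed \\

Now let $g$ be as in Theorem \ref{main}, take $\varphi$ from Proposition \ref{gauge}, and put $h = \varphi^*(g) - \gb$. Since $\varphi$ fixes $\partial\Omega$ pointwise, the metric $\gb+h$ inherits the three conditions imposed on $g$. The third says that $h$ vanishes on pairs of vectors tangent to $\partial\Omega$. The first two give $F(1) \geq 0$, because $f$ and $V_1$ are positive. By Theorem \ref{key},
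\[\Big ( \frac{c}{8} - C \, \|h\|_{C^1} \Big ) \, \|h\|_{W^{1,2}}^2 \leq 0.\]
As $\|h\|_{C^1} = O(\delta)$, this forces $h=0$ when $\delta$ is small. Thus $\varphi^*(g) = \gb$, and Theorem \ref{main} is proved. \qed \\

The same proof applies if $g$ is only of class $W^{2,p}$ with $p>n$. In that case, $u$ and $\varphi$ are of class $W^{3,p}$ (\cite{GT}, Theorem 9.19), so $h \in W^{2,p} \subset C^1$. The computations above involve at most two derivatives of $h$ and are linear in the second derivatives, so they remain valid.

\end{document}
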